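\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\title{A dichotomy for approximate homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For graphs $F$ and $H$ with $H$ homomorphic to $F$, let $M_{F,H}(\epsilon)$ be the least $M$ such that every $H$-homomorphism-free graph has an $\epsilon$-approximate homomorphism to an $F$-homomorphism-free graph with at most $M$ vertices. We prove that, for every such pair, $M_{F,H}(\epsilon)$ is either at most quasipolynomial in $1/\epsilon$ or at least exponential in a power of $1/\epsilon$, and that a finite combinatorial criterion decides which. Gishboliner, Hurley, and Wigderson proposed this criterion and conjectured that the first alternative always gives a polynomial bound. We disprove their conjecture: a subdivision $H_0$ of $K_4$ with $16$ vertices meets the criterion and has $M_{K_3,H_0}(\epsilon)=\exp((\log(1/\epsilon))^{2+o(1)})$. The lower bound comes from the Alon--Saks--Seymour problem on biclique partitions.
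\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Removal lemmas and approximate homomorphisms}

Write $G\to\Gamma$ if there is a homomorphism from the graph $G$ to the graph $\Gamma$, and call $\Gamma$ \emph{$F$-homomorphism-free} if $F\not\to\Gamma$. The graph removal lemma, which goes back to Ruzsa and Szemer\'edi~\cite{RS78}, says that a graph with few copies of $F$ is close to a graph with none. Its proof by the regularity method gives more, as Tao~\cite{Tao06} emphasized: after a few edges are deleted, the absence of $F$ is certified by a graph of bounded size. Fox and Zhao~\cite{FZ22} expressed this in the following language.

\begin{definition}
A map $\phi\colon V(G)\to V(\Gamma)$ is an \emph{$\epsilon$-approximate homomorphism} if the number of edges $xy$ of $G$ with $\phi(x)\phi(y)\notin E(\Gamma)$ is at most $\epsilon\abs{V(G)}^2$.
\end{definition}

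\begin{theorem}[Approximate homomorphism theorem]\label{thm:aht}
Let $H\to F$ and $\epsilon>0$. There is some $M$ such that every $H$-homomorphism-free graph has an $\epsilon$-approximate homomorphism to an $F$-homomorphism-free graph with at most $M$ vertices.
\end{theorem}

\begin{definition}
We write $M_{F,H}(\epsilon)$ for the least such $M$.
\end{definition}

Isolated vertices do not affect this function, so we assume throughout that $F$ and $H$ have at least one edge and no isolated vertices.

When $H=F$, the growth of $M_{F,H}$ is tied to the removal lemma. Hoppen, Kohayakawa, Lang, Lefmann, and Stagni~\cite{HKLLS20} bounded $\log M_{F,F}$ by a polynomial in the reciprocal of the removal lemma constant, for which the best general bound is of tower type~\cite{Fox11}. Fox and Zhao~\cite{FZ22} turned graphs in which each edge lies in a unique triangle into lower bounds, and so obtained $\log M_{K_3,K_3}(\epsilon)\ge(1/\epsilon)^{c\log(1/\epsilon)}$.

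Gishboliner, Hurley, and Wigderson~\cite{GHW25} introduced the two-graph version and found that it behaves very differently. For odd $\ell$, they showed that $\log M_{K_3,C_\ell}(\epsilon)=\epsilon^{-\Theta(1)}$ if $\ell\in\{5,7\}$, while $M_{K_3,C_\ell}(\epsilon)=O(1/\epsilon)$ if $\ell\ge9$. More generally, they proved a linear bound whenever $H$ is homomorphic to the graph obtained by subdividing every edge of $F$ twice. We know of no earlier subexponential bound outside this case. This leaves two basic questions. For which pairs can the exponential cost of regularity be avoided? And when it can, is the bound polynomial? We answer both.

\subsection{The dichotomy}

The answer to the first question uses a variant, from~\cite{GHW25}, of the partial binary blow-up of Fox and Zhao. An \emph{$F$-complex} is a graph together with a partition of its edges into copies of $F$, called \emph{blocks}. It is an \emph{$F$-forest} if the blocks can be ordered so that each has at most one vertex in common with the union of the earlier ones.

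\begin{construction}\label{con:star}
Let $B$ be an $F$-complex. The vertices of $B^\star$ are the pairs $(p,x)$, where $p\in V(B)$ and $x$ chooses, for each block $C$ containing $p$, a neighbor $x_C$ of $p$ in $C$. Two vertices $(p,x)$ and $(q,x')$ are adjacent if $pq$ is an edge of some block $C$ and $x_C=q$ and $x'_C=p$.
\end{construction}

Thus every block is broken into vertex-disjoint complete bipartite graphs, and the blocks through a vertex split its fiber in independent ways. The version in~\cite{GHW25} carries some unused coordinates and is homomorphically equivalent to this one.

\begin{definition}
We call $H$ \emph{$F$-arboreal} if $H\to T^\star$ for some $F$-forest $T$ with $T\to F$.
\end{definition}

Blocks that receive no edge of $H$ can be discarded. So it suffices to consider forests with at most $\abs{E(H)}$ blocks, and the condition can be checked in finite time. The following conjecture is stated in~\cite[Section 1.3]{GHW25}, where it is noted that it would rule out growth rates between polynomial and exponential.

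\begin{conjecture}[Gishboliner, Hurley, and Wigderson]\label{conj:GHW}
If $H$ is $F$-arboreal, then $M_{F,H}(\epsilon)\le\epsilon^{-O(1)}$ as $\epsilon\to0$.
\end{conjecture}

Our first result shows that the proposed criterion is the right one, for all pairs of graphs.

\begin{theorem}[Dichotomy theorem]\label{thm:main}
Let $H\to F$. There are constants $C,c>0$, depending on $F$ and $H$, such that the following holds for all sufficiently small $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $H$ is $F$-arboreal, then $M_{F,H}(\epsilon)\le\exp\big((\log(1/\epsilon))^{C}\big)$.
\item[(b)] If $H$ is not $F$-arboreal, then $M_{F,H}(\epsilon)\ge\exp(\epsilon^{-c})$.
\end{enumerate}
\end{theorem}

The main content is (a). Part (b) was proved in~\cite{GHW25} for $2$-connected $F$, by adapting the entropy argument of~\cite{FZ22}. We include a short proof for every $F$, since it uses the same lemma as our next theorem.

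\subsection{Intermediate growth}

The quasipolynomial bound in \cref{thm:main}(a) cannot be replaced by a polynomial one. Let $H_0$ be the following subdivision of $K_4$, which has $16$ vertices. Take an $8$-cycle
\[
a,\ m_{ab},\ b,\ m_{bc},\ c,\ m_{cd},\ d,\ m_{da},
\]
and add a path of length $5$ from $a$ to $c$ and a path of length $5$ from $b$ to $d$, with new internal vertices.

\begin{theorem}[Intermediate growth]\label{thm:inter}
The graph $H_0$ is $K_3$-arboreal, and as $\epsilon\to0$,
\[
\exp\big((\log(1/\epsilon))^{2-o(1)}\big)\le M_{K_3,H_0}(\epsilon)\le\exp\big(O((\log(1/\epsilon))^2)\big).
\]
In particular, \cref{conj:GHW} is false.
\end{theorem}

The exponent $2$ comes from the Alon--Saks--Seymour problem, which asks how large the chromatic number of an edge-disjoint union of $N$ complete bipartite graphs can be. It is at most $\exp(O((\log N)^2))$; see~\cite{Yan91,MV09}. After superlinear examples of Huang and Sudakov~\cite{HS12} and superpolynomial examples of G\"o\"os~\cite{Goos15}, this bound was shown to be nearly tight by Balodis, Ben-David, G\"o\"os, Jain, and Kothari~\cite{BBGJK21}. Their theorem (see also~\cite{AHHM21}) is the only deep result that we use.

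\begin{theorem}[\cite{BBGJK21}]\label{thm:ASS}
As $N\to\infty$, there is a graph with chromatic number at least $\exp((\log N)^{2-o(1)})$ whose edge set can be partitioned into at most $N$ complete bipartite graphs.
\end{theorem}

Here is the idea behind both results. To destroy a copy of $F$ in a quotient of $G$, one must split one of its vertex classes so that no piece is attached to all the required neighbors. Each copy thus asks for certain subsets of a class to be separated, and does not care about the rest of the class. If the requests are independent, exponentially many pieces are needed. If no bounded number of them are independent, quasipolynomially many pieces suffice, and sometimes this many are needed. This is the phenomenon that Alon, Hanneke, Holzman, and Moran~\cite{AHHM21} discovered for disambiguations of partial concept classes. Our halving argument and our use of \cref{thm:ASS} follow their work in spirit.

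For the upper bound, the difficulty is that $T^\star$ is made of complete bipartite graphs arranged along the cycles of $F$, while a general dense graph has no large regular pairs at the scale we can afford. We get around this by finding sets that support independent requests inside \emph{all} of their large subsets. For the lower bound, the difficulty is to rule out every homomorphism from $H_0$, including the degenerate ones.

Our results do not improve the bounds in the triangle removal lemma, and they do not determine the growth of $M_{F,H}$ in case (b). We also leave open which arboreal graphs have polynomial bounds, and whether the exponent $C$ in \cref{thm:main}(a) must sometimes exceed $2$ by a fixed amount.

\subsection*{Organization}
In \cref{sec:ports} we prove a general lemma on blow-ups and deduce \cref{thm:main}(b). \Cref{sec:inter} proves \cref{thm:inter}. \Cref{sec:upper}, which can be read independently, proves \cref{thm:main}(a). Logarithms are natural unless a base is shown, and $N(x)$ is the neighborhood of $x$ in the host graph $G$.

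\section{Ports and the exponential lower bound}\label{sec:ports}

Both lower bounds use the following generalization of \cref{con:star}.

\begin{construction}[Port graph]\label{con:port}
Let $B$ be an $F$-complex with $m$ vertices. Take disjoint sets $X_p$ for $p\in V(B)$, all of the same size $h$. For each ordered pair $(p,q)$ with $pq\in E(B)$, choose a \emph{port} $P_{pq}\subseteq X_p$. The \emph{port graph} has vertex set $\bigcup_pX_p$, and its edges join $P_{pq}$ completely to $P_{qp}$ for each $pq\in E(B)$. We say that these edges \emph{lie over} $pq$ and \emph{belong to} the block containing $pq$.
\end{construction}

The next lemma says that an approximate homomorphism must separate the ports of every block at one of its vertices. Its proof is a form of the coupling step in~\cite{FZ22}, without the entropy.

\begin{lemma}\label{lem:cut}
Let $\phi$ be an $\epsilon$-approximate homomorphism from a port graph to an $F$-homomorphism-free graph $\Gamma$. For each block $C$ there are $p\in V(C)$ and $Z\subseteq X_p$ with $\abs{Z}\le\sqrt\epsilon\,mh$ such that every fiber of $\phi$ in $X_p\setminus Z$ is disjoint from at least one port $P_{pq}$ with $pq\in E(C)$.
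\end{lemma}

\begin{proof}
For $p\in V(C)$ and $\gamma\in V(\Gamma)$, put
\[
w_p(\gamma)=\min_{q\,:\,pq\in E(C)}\abs{P_{pq}\cap\phi^{-1}(\gamma)}
\qquad\text{and}\qquad
W_p=\sum_\gamma w_p(\gamma).
\]
Deleting a minimizing intersection for each $\gamma$ gives a set $Z$ of size $W_p$ with the required separation property. So it is enough to show that $W:=\min_pW_p\le\sqrt\epsilon\,mh$, and we may assume $W>0$.

Independently for each $p\in V(C)$, choose $\gamma_p\in V(\Gamma)$ with probabilities $w_p(\gamma)/W_p$. The map $p\mapsto\gamma_p$ is never a homomorphism from $C$ to $\Gamma$, so
\[
\sum_{pq\in E(C)}\PP(\gamma_p\gamma_q\notin E(\Gamma))\ge1.
\]
The number of edges over $pq$ that $\phi$ sends to non-edges is at least
\[
\sum_{(\gamma,\gamma')\,:\,\gamma\gamma'\notin E(\Gamma)}w_p(\gamma)w_q(\gamma')\ge W^2\,\PP(\gamma_p\gamma_q\notin E(\Gamma)).
\]
Summing over $pq\in E(C)$ gives $W^2\le\epsilon m^2h^2$.
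\end{proof}

We choose $B$ from a hypergraph of large girth, constructed by the usual deletion method~\cite{EH66}. Cycles in hypergraphs are Berge cycles, and two edges with two common vertices form a cycle of length $2$.

\begin{proof}[Proof of \cref{thm:main}(b)]
Let $f=\abs{V(F)}$, $g=\max\{\abs{E(H)},2\}$, and $\alpha=1/(2g)$. Put $m=\lfloor(4\epsilon)^{-1/6}\rfloor$. Split $m$ vertices into $f$ nearly equal parts indexed by $V(F)$, and keep each transversal $f$-set independently with probability $m^{1-f+2\alpha}$. The expected number of edges is $\Theta(m^{1+2\alpha})$. The expected number of cycles of length at most $g$ is $O(\sum_{\ell\le g}m^{2\alpha\ell})=O(m)$. Hence there is an $f$-partite hypergraph with at least $m^{1+\alpha}$ edges and no such cycle. Place a copy of $F$ in each edge, respecting the parts. This gives an $F$-complex $B$ with $B\to F$ and at most $m^2$ blocks.

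Let $G$ be obtained from $B^\star$ by duplicating the vertices in each fiber equally often until all $m$ fibers have the same size $h$. This is a port graph. A homomorphism $H\to G$ uses edges from at most $g$ blocks. These blocks form an $F$-forest $T\to F$, and forgetting the other coordinates gives $H\to T^\star$. So $G$ is $H$-homomorphism-free.

Let $\phi$ be an $\epsilon$-approximate homomorphism from $G$ to an $F$-homomorphism-free graph $\Gamma$, and apply \cref{lem:cut} to every block. Some vertex $p$ is selected by at least $m^\alpha$ blocks. The corresponding sets $Z$ cover at most $m^2\cdot\sqrt\epsilon\,mh\le h/2$ points of $X_p$. Outside these sets, each fiber of $\phi$ misses a port of each of these blocks. The ports of one block split $X_p$ into at most $f$ equal parts, and these partitions are independent for different blocks. So each fiber has at most $(1-1/f)^{m^\alpha}h$ points there. It follows that $\abs{V(\Gamma)}\ge\frac12(1-1/f)^{-m^\alpha}$, as required.
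\end{proof}

\section{Polynomial versus quasipolynomial: an example}\label{sec:inter}

We begin the proof of \cref{thm:inter} by checking its first assertion.

\begin{lemma}\label{lem:H0}
The graph $H_0$ is $K_3$-arboreal.
\end{lemma}

\begin{proof}
Let $T$ consist of two triangles $uvw$ and $uv'w'$ sharing only $u$, together with a pendant triangle at each of $v,w,v',w'$. This is a $K_3$-forest, and $T\to K_3$. We denote a vertex of $T^\star$ by a vertex of $T$ followed by its choices. Let $\bar v$ and $\bar w$ be neighbors of $v$ and $w$ in their pendant triangles. Then
\[
(v;u,\bar v),\quad(\bar v;v),\quad(v;w,\bar v),\quad(w;v,\bar w),\quad(\bar w;w),\quad(w;u,\bar w)
\]
is a path of length $5$ in $T^\star$. Map the path from $a$ to $c$ onto it, and map the path from $b$ to $d$ onto the analogous path for $v',w'$. Finally, send $m_{ab}$, $m_{bc}$, $m_{cd}$, $m_{da}$ to $(u;v,v')$, $(u;w,v')$, $(u;w,w')$, $(u;v,w')$, respectively. This is a homomorphism.
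\end{proof}

\subsection{The lower bound}

Let $N$ be large. Let $\Lambda$ be a graph from \cref{thm:ASS}, with chromatic number $\chi$. Write its edge set as a disjoint union of complete bipartite graphs with sides $Y_i^0$ and $Y_i^1$, for $i\in[N]$, allowing empty sides. Two vertices that lie in exactly the same sides are non-adjacent twins. Deleting one of them does not change $\chi$, so we may assume that $\abs{V(\Lambda)}\le3^N$.

There is a non-empty $W\subseteq V(\Lambda)$ such that
\begin{equation}\label{eq:robust}
\chi(\Lambda[W'])\ge\frac{\chi}{2N+1}\qquad\text{for all }W'\subseteq W\text{ with }\abs{W'}\ge\abs{W}/2.
\end{equation}
Otherwise we could repeatedly color at least half of the uncolored vertices with fewer than $\chi/(2N+1)$ new colors, and finish within $\log_2(3^N)+1\le2N+1$ rounds. From now on we replace each side $Y_i^0,Y_i^1$ by its intersection with $W$.

\begin{lemma}\label{lem:base}
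For large $N$ and $m=N^{50}$, there is a $3$-uniform hypergraph on $m$ vertices, with no cycle of length at most $9$, whose edges are labeled by $[N]$ so that every set of at least $m/N$ vertices contains an edge of every label.
\end{lemma}

\begin{proof}
Keep each triple with probability $m^{-19/10}$ and give it a uniformly random label, all independently. The expected number of cycles of length at most $9$ is $O(m^{9/10})$, so with probability $1-o(1)$ there are fewer than $m$.

Fix a label and a set of at least $m/N$ vertices. The expected number of edges with that label inside the set is at least $m^{11/10}/(7N^4)=mN/7$. By the Chernoff bound, the number exceeds $m$ except with probability $e^{-\Omega(mN)}$. This survives a union bound over the at most $N2^m$ choices. Now delete one edge from each short cycle.
\end{proof}

\begin{construction}\label{con:ASS}
Let $B$ be the $K_3$-complex whose blocks are the triples from \cref{lem:base}, and orient each block cyclically. Let each $X_p$ be a copy of $W$. For an arc from $p$ to $q$ in a block with label $i$, let $P_{pq}$ be the copy of $Y_i^1$ in $X_p$, and let $P_{qp}$ be the copy of $Y_i^0$ in $X_q$. Let $G$ be the resulting port graph.
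\end{construction}

At each vertex of a block with label $i$, the two ports of that block are the disjoint sets $Y_i^0$ and $Y_i^1$. This makes the short odd cycles of $G$ rigid.

\begin{lemma}\label{lem:walk}
The graph $G$ has no closed walk of odd length less than $9$. For each closed walk of length $9$, there is a block $C$ to which exactly three of its steps belong. These three steps lie over the three edges of $C$, and they occupy every third position of the walk. The two steps between consecutive ones start and end in the same set $X_p$, and hence lie over the same edge of $B$.
\end{lemma}

\begin{proof}
Take a closed walk of odd length at most $9$. Some block $C$ receives an odd number of steps. The blocks used by the walk contain no cycle of the hypergraph. Therefore, if a step in $C$ ends in $X_p$, the next step in $C$ starts in $X_p$. So the steps in $C$ project to an odd closed walk on the triangle $C$, which must use all three edges.

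There are thus at least three places where consecutive steps in $C$ lie over different edges. At such a place, one step ends at some $x\in X_p$ and the next starts at some $x'\in X_p$, with $x$ and $x'$ in the two different ports of $C$. Then $x\ne x'$. Since $X_p$ is independent, at least two other steps lie in between. The length is therefore at least $3+3\cdot2=9$, and equality forces the stated structure.
\end{proof}

We call the three steps in $C$ the \emph{main steps} of the walk.

\begin{proposition}\label{prop:free}
The graph $G$ is $H_0$-homomorphism-free.
\end{proposition}

\begin{proof}
Suppose that $H_0\to G$, and identify the vertices of $H_0$ with their images. Let $\mathcal W_b$ be the closed walk that follows the path of length $5$ from $a$ to $c$ (steps $1$ to $5$) and returns through $m_{bc},b,m_{ab}$ (steps $6$ to $9$). Let $\mathcal W_d$ have the same first five steps and return through $m_{cd},d,m_{da}$.

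We claim that the main steps of $\mathcal W_b$ are $3,6,9$. If not, then by the symmetry exchanging $a$ and $c$ we may assume that they are $1,4,7$, belonging to a block $C$. In particular, steps $2$ and $3$ do not belong to $C$. If the main steps of $\mathcal W_d$ were $3,6,9$, then steps $1$ and $2$ would lie over the same edge of $B$. If they were $2,5,8$, then steps $3$ and $4$ would. Both are impossible, so the main steps of $\mathcal W_d$ are also $1,4,7$, in the same block $C$.

The seventh steps $m_{bc}b$ and $m_{cd}d$ then lie over the same edge of $C$ and traverse it in the same direction. The edges of $G$ over it form a complete bipartite graph, so $m_{bc}$ is adjacent to both $b$ and $d$. Together with the path of length $5$ from $b$ to $d$, this gives a closed walk of length $7$, contrary to \cref{lem:walk}. This proves the claim. By symmetry it also holds for $\mathcal W_d$.

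Let $C$ be the block containing the common third step, let $i$ be its label, and let $p$ be the vertex of $C$ opposite to the edge under that step. By the claim, the four vertices $m_{ab},m_{bc},m_{cd},m_{da}$ lie in $X_p$. The edges $am_{ab}$ and $am_{da}$ lie over one edge of $C$ at $p$, and the edges $cm_{bc}$ and $cm_{cd}$ lie over the other. Hence $\{m_{ab},m_{da}\}$ and $\{m_{bc},m_{cd}\}$ lie on opposite sides of the $i$-th complete bipartite graph.

The same argument for the path from $b$ to $d$ gives a label $i'$ such that $\{m_{ab},m_{bc}\}$ and $\{m_{da},m_{cd}\}$ lie on opposite sides of the $i'$-th complete bipartite graph. Looking at $m_{ab}$ and $m_{da}$ shows that $i\ne i'$. But $m_{ab}m_{cd}$ is an edge of both graphs, although they are edge-disjoint.
\end{proof}

\begin{proof}[Proof of the lower bound in \cref{thm:inter}]
Let $N=\lfloor\epsilon^{-1/103}\rfloor$, so that $\sqrt\epsilon\,mN\le1/2$ for small $\epsilon$. Let $\phi$ be an $\epsilon$-approximate homomorphism from $G$ to a triangle-free graph $\Gamma$. Say that a label $i$ is \emph{cut} at $p$ if, after removing at most $\sqrt\epsilon\,m\abs{W}$ points from $X_p$, no fiber of $\phi$ in $X_p$ meets both $Y_i^0$ and $Y_i^1$. By \cref{lem:cut}, every block has a vertex at which its label is cut.

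If each vertex had an uncut label, then one label $i$ would be uncut at $m/N$ or more vertices. These vertices would contain a block with label $i$, a contradiction. So there is a vertex $p$ at which all labels are cut. Removing the $N$ exceptional sets leaves at least half of $X_p$, and $\phi$ properly colors the subgraph of $\Lambda$ induced on what remains. By \eqref{eq:robust},
\[
\abs{V(\Gamma)}\ge\frac{\chi}{2N+1}\ge\exp\big((\log(1/\epsilon))^{2-o(1)}\big).
\]
Together with \cref{prop:free}, this proves the bound.
\end{proof}

\subsection{The upper bound}

The matching upper bound is also a simple model for \cref{sec:upper}. We use a standard halving argument (compare~\cite{Yan91,AHHM21}). A set \emph{settles} a pair $(P,Q)$ if it is disjoint from $P$ or from $Q$.

\begin{lemma}\label{lem:halve}
Let $(P_i,Q_i)$, for $i\in[N]$, be pairs of subsets of a set $X$. Suppose that for all $i,i'\in[N]$, possibly equal, at least one of $P_i$ and $Q_i$ settles $(P_{i'},Q_{i'})$. Then $X$ can be partitioned into at most $(N+1)^{1+\log_2N}$ sets, each of which settles every pair.
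\end{lemma}

\begin{proof}
For each $i$, one of $P_i,Q_i$ settles at least half of the pairs; call it $Y_i$. Partition $X$ into the sets $Y_i\setminus\bigcup_{i'<i}Y_{i'}$ and the remainder $X\setminus\bigcup_iY_i$. The remainder settles every pair. Each other piece leaves at most $\lfloor N/2\rfloor$ pairs unsettled, and we recurse inside it on those pairs. The recursion has depth at most $1+\log_2N$, and each level multiplies the number of pieces by at most $N+1$.
\end{proof}

Given disjoint vertex sets that cover all edges of a graph, the \emph{quotient} has these sets as its vertices. Two of them, possibly equal, are adjacent if some edge joins them. A quotient that receives no homomorphism from $F$ has no loops, since a loop would give a constant homomorphism.

\begin{proof}[Proof of the upper bound in \cref{thm:inter}]
Let $G$ be an $H_0$-homomorphism-free graph with $n$ vertices. While some vertex has at least $\epsilon n/2$ neighbors that are not yet in a class, make these neighbors a new class. This gives at most $2/\epsilon$ classes, and any two vertices in a class have a common neighbor. Delete the edges that meet a vertex in no class. There are at most $\epsilon n^2/2$ of them.

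For each class $A$, build a set $S_A\subseteq A$ as follows. While some $y\in A$ has at least $\epsilon n/2$ neighbors that have no neighbor in $S_A$, add $y$ to $S_A$. Then $\abs{S_A}\le2/\epsilon$. Delete every edge $xy$ with $y\in A$ for which $x$ has no neighbor in $S_A$. Over all classes, this removes at most $\epsilon n^2/2$ further edges.

Let $S=\bigcup_AS_A$. Consider the pairs $(N(a),N(c))$, where $a,c\in S$ are joined by a walk of length $5$ in $G$. There are at most $16/\epsilon^4$ of them. They satisfy the hypothesis of \cref{lem:halve}: if $(N(a),N(c))$ and $(N(b),N(d))$ violated it, then vertices from the four non-empty intersections would complete a homomorphism from $H_0$. Split the classes according to the partition from \cref{lem:halve}, obtaining $\exp(O((\log(1/\epsilon))^2))$ parts.

Suppose that $K_3$ has a homomorphism to the quotient of the remaining graph. Then there are parts $U_1,U_2,U_3$ and remaining edges $xy$, $x'z$, $y'z'$ with $x,x'\in U_1$, $y,y'\in U_2$, and $z,z'\in U_3$. The vertex $x$ has a neighbor $a\in S$ in the class containing $U_2$, and $x'$ has a neighbor $c\in S$ in the class containing $U_3$. Now $a$ and $y'$ have a common neighbor, as do $z'$ and $c$. So $a$ and $c$ are joined by a walk of length $5$. But $U_1$ meets both $N(a)$ and $N(c)$, a contradiction. The quotient, with one isolated vertex added for the vertices in no class, is the required target.
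\end{proof}

\section{The quasipolynomial upper bound}\label{sec:upper}

We now prove \cref{thm:main}(a). Fix an $F$-forest $T$ with $k$ blocks such that $T\to F$ and $H\to T^\star$. Put $f=\abs{V(F)}$, and write $D_u$ for the set of neighbors of $u$ in $F$. We use the constants
\[
s=f^{k+1},\qquad L=2ks+2k+1,\qquad r=2L+f+1,\qquad K=r^f.
\]
All implied constants in this section depend only on $f$ and $k$. The host graph $G$ has vertex set $V$, with $\abs{V}=n$.

The proof refines a partition of $V$ in $k$ rounds. After round $j$, every part that still takes part in a copy of $F$ in the quotient supports many embeddings of the depth-$j$ portion of a universal version of $T^\star$. Moreover, the top vertices of these embeddings can be placed in arbitrary large subsets of the part. This flexibility is what lets us close up the cycles of $F$ in the next round.

\subsection{Hubs and branches}

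For $u\in V(F)$, let $I_u=D_u^{\{0,1,\dots,k\}}$, so that $1\le\abs{I_u}\le s$. For $v\in D_u$, the \emph{$v$-slice} of $I_u$ is $\{x\in I_u:x_0=v\}$.

\begin{construction}\label{con:hub}
We define \emph{hubs} $U_{u,j}$ and \emph{branches} $R_{u,j}$ for $u\in V(F)$ and $j\ge0$. Each hub $U_{u,j}$ contains a distinguished independent set $I_u$, called its \emph{array}. The hub $U_{u,0}$ consists of its array alone.

To form $R_{u,j}$, take disjoint copies of the hubs $U_{w,j}$ for $w\ne u$. For each edge $ww'$ of $F-u$, join the $w'$-slice of the array of $U_{w,j}$ completely to the $w$-slice of the array of $U_{w',j}$. For $v\in D_u$, the \emph{$v$-socket} of $R_{u,j}$ is the $u$-slice of the array of $U_{v,j}$.

To form $U_{u,j+1}$, take $I_u$ and $k$ disjoint copies of $R_{u,j}$. For every $x\in I_u$ and $i\in[k]$, join $x$ to all of the $x_i$-socket of the $i$-th copy.
\end{construction}

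\begin{lemma}\label{lem:universal}
If $U_{u,k}\to G$ for every $u\in V(F)$, then $H\to G$.
\end{lemma}

\begin{proof}
Let $T_u$ be the following rooted $F$-forest, whose vertices have types in $V(F)$. The root has type $u$ and depth $0$. Each vertex of depth less than $k$ lies in $k$ \emph{child blocks}, in which it plays the role of its type. The other vertices of these blocks are new, have depth one greater, and have the types of their roles.

Then $T_u^\star\to U_{u,k}$. Indeed, the fiber of a vertex maps into the corresponding array, with coordinate $0$ recording the choice in the parent block and coordinates $1,\dots,k$ recording the choices in the child blocks. Missing coordinates are filled in arbitrarily.

It remains to map $T^\star$ to the disjoint union of the $T_u^\star$. Fix a homomorphism $\pi\colon T\to F$. We define a homomorphism $\psi\colon T\to\bigsqcup_uT_u$ block by block, in the order witnessing that $T$ is a forest, so that $\psi(p)$ has type $\pi(p)$. Given the next block $C$, let $p$ be its vertex in common with the earlier blocks. If there is none, choose any $p\in V(C)$ and send it to the root of $T_{\pi(p)}$. Fewer than $k$ blocks have been mapped, so $\psi(p)$ has depth less than $k$ and has an unused child block $C'$. Send each $q\in V(C)$ to the vertex of type $\pi(q)$ in $C'$.

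Distinct blocks $C$ receive distinct blocks $C'$. So we may map $(p,x)$ to $(\psi(p),x')$, where $x'_{C'}=\psi(x_C)$ for each block $C$ containing $p$, and the other coordinates are arbitrary. This is a homomorphism.
\end{proof}

Let $\Omega_{u,j}$ be the set of all maps $c\colon V(R_{u,j})\to V$, with the uniform probability measure $\mu$. For $v\in D_u$, define the \emph{port} $P_{c,v}\subseteq V$ as follows. If $c$ is a homomorphism, it is the common neighborhood of the image of the $v$-socket. Otherwise it is empty. A map on $U_{u,j+1}$ consists of a map $\alpha\colon I_u\to V$ and maps $c_1,\dots,c_k\in\Omega_{u,j}$. It is a homomorphism exactly when
\begin{equation}\label{eq:hom}
\alpha(x)\in P_{c_1,x_1}\cap\dots\cap P_{c_k,x_k}\qquad\text{for all }x\in I_u.
\end{equation}

\begin{definition}
Let $A\subseteq V$ be non-empty and $0<\tau\le1/(4f)$.
\begin{enumerate}
\item[(a)] The set $A$ is \emph{$(u,j,\tau)$-light} if, for every choice of $y_v\in A$ for $v\in D_u$,
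\[
\mu\{c\in\Omega_{u,j}:y_v\in P_{c,v}\text{ for all }v\in D_u\}<\tau.
\]
\item[(b)] The set $A$ is \emph{$(u,j,\tau)$-rich} if the following holds whenever $\tau^K\le\sigma\le1$ and the sets $S_v\subseteq A$, for $v\in D_u$, satisfy $\abs{S_v}\ge\sigma\abs{A}$. Map the array of $U_{u,j}$ into $A$ and the other vertices into $V$, all uniformly and independently. Then, with probability at least $(\tau\sigma)^L$, the map is a homomorphism that sends the $v$-slice of the array into $S_v$ for every $v\in D_u$.
\end{enumerate}
\end{definition}

Since $U_{u,0}$ has no edges and $L\ge s$, every non-empty set is $(u,0,\tau)$-rich.

\subsection{Light versus rich}

The next lemma is the heart of the proof. Each failure of richness lets us pass to a polynomially smaller set on which a constant proportion of the remaining branches have lost a port. This can happen only $O(\log(1/\tau))$ times, which is the source of the quasipolynomial bound.

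\begin{lemma}\label{lem:lightrich}
There is a constant $C_1=C_1(f,k)$ with the following property. Let $j\ge0$ and $0<\tau\le1/(4f)$. Every non-empty $A_0\subseteq V$ has a subset $A$ with $\abs{A}\ge\exp(-C_1(\log(1/\tau))^2)\abs{A_0}$ such that, for each $u\in V(F)$, the set $A$ is $(u,j,\tau)$-light or $(u,j+1,\tau)$-rich.
\end{lemma}

\begin{proof}
Put $\theta=\tau^2$. We maintain a set $A$ and, for each $u$, a set $\Omega'_u\subseteq\Omega_{u,j}$ of \emph{active} maps. Each inactive map $c$ has one marked port $Q_c$. Initially $A=A_0$ and all maps are active. We preserve the invariant
\begin{equation}\label{eq:inv}
\mu\{c\in\Omega_{u,j}\setminus\Omega'_u:y\in Q_c\}\le2\theta\,\mu(\Omega_{u,j}\setminus\Omega'_u)\qquad\text{for all }y\in A\text{ and all }u.
\end{equation}

If $\mu(\Omega'_u)\le\tau/2$, then $A$ is $(u,j,\tau)$-light. To see this, fix $y_v\in A$ for $v\in D_u$. An inactive map $c$ with $y_v\in P_{c,v}$ for all $v$ has some $y_v$ in its marked port. So the measure in the definition of lightness is at most $\tau/2+2\theta\abs{D_u}<\tau$.

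Suppose that, for some $u$, the current set $A$ is neither $(u,j,\tau)$-light nor $(u,j+1,\tau)$-rich. Then $\mu(\Omega'_u)>\tau/2$. Let $\sigma\ge\tau^K$ and the sets $S_v$ witness the failure of richness. For $\mathbf c=(c_1,\dots,c_k)\in(\Omega'_u)^k$, $x\in I_u$, and $0\le i\le k$, put
\[
J_i(\mathbf c,x)=S_{x_0}\cap P_{c_1,x_1}\cap\dots\cap P_{c_i,x_i}.
\]
Call $\mathbf c$ \emph{spread} if $\abs{J_i(\mathbf c,x)}\ge\theta\abs{J_{i-1}(\mathbf c,x)}$ for all $x\in I_u$ and $i\in[k]$. In that case $\abs{J_k(\mathbf c,x)}\ge\theta^k\sigma\abs{A}$ for every $x$. If at least half of the sequences were spread, then by \eqref{eq:hom} the probability in the definition of richness would be at least
\[
\tfrac12(\tau/2)^k(\theta^k\sigma)^s\ge\tau^{2k+1+2ks}\sigma^s\ge(\tau\sigma)^L,
\]
contrary to our choice of the $S_v$.

So more than half of the sequences are not spread. For each of them, choose an $x$ for which the inequality fails, and the least $i$ at which it fails for this $x$. Some pair $(x,i)$ is chosen by at least a $1/(2ks)$ proportion of all sequences in $(\Omega'_u)^k$. By averaging, we can fix all the coordinates except $c_i$ so that this still holds for at least a $1/(2ks)$ proportion of the choices of $c_i\in\Omega'_u$. Let $\Omega''$ be the set of these choices. The set $J=J_{i-1}(\mathbf c,x)$ does not depend on $c_i$, and
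\[
\abs{J}\ge\theta^k\tau^K\abs{A},\qquad
\mu(\Omega'')\ge\frac{\mu(\Omega'_u)}{2ks},\qquad
\abs{P_{c,x_i}\cap J}<\theta\abs{J}\quad\text{for all }c\in\Omega''.
\]

Make each $c\in\Omega''$ inactive, with marked port $Q_c=P_{c,x_i}$. By Markov's inequality, at least half of the points $y\in J$ satisfy $\mu\{c\in\Omega'':y\in Q_c\}\le2\theta\mu(\Omega'')$. Replace $A$ by the set of these points. Then \eqref{eq:inv} still holds.

This step multiplies $\abs{A}$ by at least $\tau^{2k+K+1}$, and it multiplies $\mu(\Omega'_u)$ by at most $1-1/(2ks)$. It is applied to $u$ only while $\mu(\Omega'_u)>\tau/2$. So the process stops after $O(\log(1/\tau))$ steps in total, and the final set has the required properties.
\end{proof}

\subsection{Counting branches}

Rich sets arranged along a copy of $F$ produce many branches. We embed one hub at a time, and use an averaging step of the kind found in dependent random choice~\cite{FS11} to leave room for the later hubs. Below, $e(A,A')$ counts the ordered pairs in $A\times A'$ that are edges of $G$. The sets need not be disjoint.

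\begin{lemma}\label{lem:count}
Let $0<\tau\le\epsilon\le1/(4f)$, $0<\lambda\le1$, $j\ge0$, and $u\in V(F)$. For each $w\ne u$, let $A_w$ be a $(w,j,\tau)$-rich set with $\abs{A_w}\ge\lambda n$. Suppose that $e(A_w,A_{w'})\ge2\epsilon\abs{A_w}\abs{A_{w'}}$ for every edge $ww'$ of $F-u$. For each $v\in D_u$, let $y_v$ be a vertex with at least $\epsilon\abs{A_v}$ neighbors in $A_v$. Then
\[
\mu\{c\in\Omega_{u,j}:y_v\in P_{c,v}\text{ for all }v\in D_u\}\ge\tau^K\lambda^{fs}.
\]
\end{lemma}

\begin{proof}
With probability at least $\lambda^{fs}$, a random $c$ maps the array of each hub $U_{w,j}$ of the branch into $A_w$. Condition on this event. The restrictions of $c$ to these hubs are then independent, and distributed as in the definition of richness.

Order the vertices of $F-u$ as $w_1,\dots,w_{f-1}$, and put $\sigma_i=\tau^{r^{i-1}}$. We reveal the restrictions in this order. At step $i$, write $w=w_i$. If $u\in D_w$, let $S_u=N(y_w)\cap A_w$. For each earlier $v\in D_w$, let $S_v$ be the common neighborhood in $A_w$ of the image of the $w$-slice of the array of $U_{v,j}$. The step \emph{succeeds} if
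\begin{enumerate}
\item[(i)] the restriction of $c$ to $U_{w,j}$ is a homomorphism;
\item[(ii)] it maps the $v$-slice of the array into $S_v$ whenever $v\in D_w$ is earlier or equal to $u$;
\item[(iii)] for each later $v\in D_w$, the image of the $v$-slice has at least $\sigma_{i+1}\abs{A_v}$ common neighbors in $A_v$.
\end{enumerate}
If every step succeeds, then $c$ is a homomorphism and $y_v\in P_{c,v}$ for all $v\in D_u$.

Suppose that the steps before step $i$ have succeeded. Then all the sets in (ii) have size at least $\sigma_i\abs{A_w}$. For each later $v\in D_w$, choose $z_v\in A_v$ uniformly and independently, and put $S_v=N(z_v)\cap A_w$. The density assumption gives $\abs{S_v}\ge\epsilon\abs{A_w}$ with probability at least $\epsilon$. Now apply the richness of $A_w$ with $\sigma=\sigma_i\ge\tau^K$. The event that (i) holds and that every slice is mapped into its set $S_v$ has probability at least
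\[
\epsilon^f(\tau\sigma_i)^L\ge\sigma_i^{f+2L}\ge2\sigma_{i+1}.
\]
Given a restriction for which (iii) fails, this event has probability less than $\sigma_{i+1}$ over the choice of the $z_v$. So step $i$ succeeds with probability at least $\sigma_{i+1}$. All the steps therefore succeed with probability at least $\sigma_2\sigma_3\cdots\sigma_f\ge\tau^K$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of \cref{thm:main}(a)]
Let $G$ be $H$-homomorphism-free, and let $0<\epsilon\le1/(4f)$. Put $\tau_0=\epsilon$ and $\lambda_0=1$, and define
\[
\tau_{j+1}=\tau_j^K\lambda_j^{fs},\qquad
\lambda_{j+1}=\epsilon\lambda_j\exp\big(-C_1(\log(1/\tau_{j+1}))^2\big).
\]
By induction, $\log(1/\tau_j)$ and $\log(1/\lambda_j)$ are $O((\log(1/\epsilon))^{2^j})$ for $0\le j\le k$.

For each $0\le j\le k$, we construct a family $\cP_j$ of disjoint vertex sets of size at least $\lambda_jn$, and a subgraph $G_j$ of $G$ whose edges lie inside $\bigcup\cP_j$. They will have the following properties.
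\begin{enumerate}
\item[(1)] At most $3j\epsilon n^2$ edges of $G$ are missing from $G_j$.
\item[(2)] If $u\mapsto A_u$ is a homomorphism from $F$ to the quotient of $G_j$ by $\cP_j$, then each $A_u$ is $(u,j,\tau_j)$-rich.
\end{enumerate}
Richness, lightness, densities, and degrees always refer to $G$. We start with $\cP_0=\{V\}$ and $G_0=G$.

Given $\cP_j$ and $G_j$, we make three sets of deletions, each of at most $\epsilon n^2$ edges. First, delete all edges between parts $A,A'\in\cP_j$, possibly equal, with $e(A,A')<2\epsilon\abs{A}\abs{A'}$. Second, delete each edge $yz$ for which $y$ has fewer than $\epsilon\abs{A}$ neighbors in the part $A$ containing $z$.

Third, treat each $A\in\cP_j$ as follows. While at least $\epsilon\abs{A}$ of its vertices are unused, apply \cref{lem:lightrich} to the unused vertices with parameters $j$ and $\tau_{j+1}$, and put the resulting set in $\cP_{j+1}$. This set has size at least $\lambda_{j+1}n$. At the end, delete all edges that meet an unused vertex. Let $G_{j+1}$ be the remaining graph. Then (1) holds.

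To check (2), let $u\mapsto A'_u$ be a homomorphism from $F$ to the new quotient, and let $A_u\in\cP_j$ contain $A'_u$. Then $u\mapsto A_u$ is a homomorphism to the old quotient, so each $A_u$ is $(u,j,\tau_j)$-rich. By the first deletion, $e(A_w,A_{w'})\ge2\epsilon\abs{A_w}\abs{A_{w'}}$ for every edge $ww'$ of $F$.

Fix $u$. For each $v\in D_u$, some edge of $G_{j+1}$ joins a vertex $y_v\in A'_u$ to $A'_v$. By the second deletion, $y_v$ has at least $\epsilon\abs{A_v}$ neighbors in $A_v$. \Cref{lem:count} now gives
\[
\mu\{c\in\Omega_{u,j}:y_v\in P_{c,v}\text{ for all }v\in D_u\}\ge\tau_j^K\lambda_j^{fs}=\tau_{j+1}.
\]
Hence $A'_u$ is not $(u,j,\tau_{j+1})$-light. By its construction it is therefore $(u,j+1,\tau_{j+1})$-rich. This completes the induction.

Suppose that $F$ had a homomorphism to the quotient of $G_k$ by $\cP_k$. Then for every $u$ there would be a $(u,k,\tau_k)$-rich set, and taking $\sigma=1$ in the definition would give $U_{u,k}\to G$. By \cref{lem:universal} we would have $H\to G$, a contradiction.

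So the quotient is $F$-homomorphism-free. It remains so after we add one isolated vertex to receive the vertices outside $\bigcup\cP_k$. By (1), the natural map from $G$ to this graph is a $3k\epsilon$-approximate homomorphism. Therefore
\[
M_{F,H}(3k\epsilon)\le1+1/\lambda_k\le\exp\big(O((\log(1/\epsilon))^{2^k})\big).
\]
Rescaling $\epsilon$ completes the proof.
\end{proof}

\end{document}
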